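\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{float,algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\cc}{\mathsf{c}}

\title{\bf Convex Optimization with Unbounded Nonconvex Oracles:\\
A Short Proof using Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mangoubi and Vishnoi showed that stochastic gradient Langevin dynamics with
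simulated annealing minimizes a convex function $F$ even if each evaluation of
$F$ is wrong by as much as $\alpha F(x)+\beta$. We give a short, self-contained
proof of their theorem, for their algorithm. It uses no isoperimetry, no
conductance and no auxiliary Markov chain. We show directly that the probability
of not yet having reached a lower level set, viewed as a function of the
starting point, decays in $L^2$. Convexity enters through one change of
variables, a dilation about the minimizer. The same argument shows that a single
temperature suffices if one first takes the logarithm of the oracle. The running
time is then a polynomial times $e^{O(d\alpha+d\beta/\eps)}$ in dimension $d$ at
accuracy $\eps$.
\end{abstract}

\section{Introduction}

Suppose that we wish to minimize a convex function $F$ over a convex body
$\K\subseteq\R^d$, but can evaluate only an approximation $\hat F$. The
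approximation need not be convex or even continuous. It is often accurate near a
minimizer $x^\star$ and much less so elsewhere, for example when $F$ is a sum of
squares of perturbed residuals. Mangoubi and Vishnoi \cite{MV} model this as
follows.

\begin{definition}
The oracle $\hat F$ has noise levels $(\beta,\alpha)$ if, for all $x\in\K$,
\[
|\hat F(x)-F(x)|\le \alpha\,(F(x)-F(x^\star))+\beta .
\]
\end{definition}

\begin{problem}\label{prob}
Given such an oracle for a convex $F$ with $F(x^\star)=0$, and given $\eps>0$,
find $\hat x\in\K$ with $F(\hat x)\le\eps$.
\end{problem}

For $\alpha=0$, the random walk of Applegate and Kannan \cite{AK} reaches accuracy
$\tilde O(d\beta)$ in polynomial time. Belloni, Liang, Narayanan and Rakhlin
\cite{BLNR} do so by annealing hit-and-run, and also allow some non-uniform noise
when $F$ is strongly convex. Lower bounds appear in \cite{RL}. Zhang, Liang and
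Charikar \cite{ZLC} handle additive noise with stochastic gradient Langevin
dynamics (SGLD). They bound its hitting time through the conductance of a
Metropolis-adjusted chain, and bound that conductance through a Cheeger constant.

The case $\alpha,\beta>0$ is the main theorem of \cite{MV}. Its proof imports the
analysis of \cite{ZLC} and the isoperimetric theorem of Lov\'asz and Simonovits
\cite{LS}. Because the noise grows with $F$, it must also confine the trajectory
to a sub-level set, and for this it couples three Markov chains.

We know of no other proof of that theorem. Among later analyses of SGLD,
\cite{ZXG} again uses conductance and an auxiliary reversible chain. The direct
argument of \cite{CDT} reaches stationary points, which here may be spurious
local minima. The argument of \cite{CSS} reaches global minima, but it treats the
unconstrained chain, assumes a Poincar\'e inequality, and builds on hitting time
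results for diffusions \cite{CGZ}.

\subsection{Our contributions}

We prove the theorem of \cite{MV} from first principles. As there, $F$ is
$\lambda$-Lipschitz near $\K$, and $\K$ lies in a ball of radius $R$ and has its
corners rounded at radius $r'$.

\begin{theorem}{\bf [Informal; see Section \ref{sec:theorem}]}
Let $\alpha\le 1/10$ and $\beta\le\eps/50$. Simulated annealing SGLD solves
Problem \ref{prob} with probability at least $1-\delta$. If $\alpha=O(1/d)$ and
$\beta=O(\eps/d)$, its running time is polynomial in $d$, $R$, $\lambda$, $1/r'$,
$1/\eps$ and $\log(1/\delta)$.
\end{theorem}

These hypotheses include those of \cite{MV}, where $\beta\le\eps/75$ and $\alpha$
is a sufficiently small constant (below $1/800$ in the proof). Our proof consists
of three lemmas and a one-step recursion. Its tools are Taylor's theorem,
Gaussian integrals, and the inequalities of Jensen, Markov and Cauchy--Schwarz.

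\subsection{On the logarithm in the exponent}

For general noise levels, the running time in \cite[Theorem 4.1]{MV} is also
polynomial in $e^{(d\alpha+d\beta/\eps)\cc}$, where $\cc$ is abbreviated as
$O(\log(R+\lambda))$. This abbreviation suppresses the other parameters: in the
explicit bound displayed after that theorem, and in its proof, the logarithm also
involves $1/\eps$, $1/r'$ and $1/\delta$. Theorem \ref{thm:main} below proves the
statement in this sense. Its logarithm is smaller, and multiplies only $d\alpha$.

One could ask for an exponent with no $\log(1/\eps)$ even when $d\alpha$ is
unbounded. Neither \cite{MV} nor Theorem \ref{thm:main} gives this. Theorem
\ref{thm:log} does, with $\cc=O(1)$, by giving the same algorithm a stochastic
gradient of $\log\max\{\hat F,\eps/2\}$ in place of one of $\hat F$.

\subsection{Organization of the rest of the paper}

Section \ref{sec:overview} outlines the argument and credits its ingredients.
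Section \ref{sec:prelim} fixes the assumptions, and Section \ref{sec:contribution}
states the algorithm and the results. They are proved in Section \ref{sec:proofs}.

\section{Overview of Our Contributions}\label{sec:overview}

\paragraph{Bounding the hitting time.}
Let $Q$ be the transition operator of SGLD, and let $u_n(x)$ be the probability
that the chain started at $x$ avoids $U=\{F\le h\}$ up to time $n$. Then
$u_{n+1}\le u_n$ and $u_{n+1}\le Qu_n$. Multiplying these gives, for \emph{any}
weight $\pi$,
\[
\|u_{n+1}\|_\pi^2\le\|u_n\|_\pi^2-\langle u_n,u_n-Qu_n\rangle_\pi .
\]
The chain need not be lazy or reversible, and $\pi$ need not be stationary. This
is why no second chain is needed. We let $\pi$ be the Gibbs weight of the
smoothed oracle and bound the last term from below.

\paragraph{A single step of the Markov chain.}
SGLD satisfies detailed balance for $\pi$ up to a relative error of the order of
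the step size, an observation due to \cite{ZLC}. Completing a square then bounds
$\langle u,u-Qu\rangle_\pi$ below by an energy of $u$, with an error of the order
of the \emph{square} of the step size (Lemma \ref{lem:step}).

\paragraph{Dilating about the minimizer.}
Let $T$ shrink $\K$ slightly towards $x^\star$. If a weight decays quickly with
$F$ and $u$ vanishes on $U$, then $u\circ T$ has a smaller weighted norm than $u$.
So $u$ differs from $u\circ T$, and therefore has large energy (Lemma
\ref{lem:dilation}). This is a finite-step $L^2$ form of the vector field
criterion of \cite[Lemma 1]{ZLC}, for the field $x-x^\star$. To compare $u(x)$
with $u(Tx)$ we use overlapping one-step distributions, as in \cite{LS}, and an
inscribed ball, as in \cite{MV}.

\paragraph{Unbounded noise.}
Where $F$ is moderate, $\pi$ is comparable to a noiseless weight, as in the
perturbation argument of \cite{HS}. Where $F$ is large we use only $u_n\le1$.
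This adds a small constant to the recursion, in the manner of a weak Poincar\'e
inequality \cite{RW}, and we never have to confine the trajectory.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $B(x,t)$ for the closed Euclidean ball and put $\K_t=\K+B(0,t)$. All sets
and functions are Borel. For a weight $w>0$ on $\K$, let
$\langle u,v\rangle_w=\int_\K uvw$, $\|u\|_w^2=\langle u,u\rangle_w$ and
$w(A)=\int_Aw$. Weights are not normalized. The letters $Z$ and $P$ denote
independent standard Gaussian vectors in $\R^d$, drawn afresh at each use.

\subsection{Assumptions on the objective function and the constraint set}
\label{sec:assumptions}

\begin{itemize}
\item $\K=\K'+B(0,r')$ for a convex body $\K'$ and some $r'>0$, and $\K$ lies in
a ball of radius $R$.
\item $F$ is convex and $\lambda$-Lipschitz on $\K_\sr$ for some $\sr>0$, and
$\min_\K F=F(x^\star)=0$. Decreasing $\sr$ if necessary, we take $\sr\le R$.
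\item $|\hat F-F|\le\alpha|F|+\beta$ on $\K_\sr$, where $0\le\alpha\le1/10$ and
$0\le\beta\le\eps/50$.
\end{itemize}
We may assume $\eps\le2\lambda R$, since $F\le 2\lambda R$ on $\K$. As in
\cite{MV}, put $\hat F=0$ outside $\K_\sr$. Since $|F|\le3\lambda R$ on $\K_\sr$,
\begin{equation}\label{eq:bounded}
|\hat F|\le4\lambda R\quad\text{on }\R^d .
\end{equation}
Nothing else about the values of $\hat F$ outside $\K_\sr$ will be used.

\subsection{Smoothing the oracle}

Following \cite{DJWW,ZLC,MV}, for bounded $f:\R^d\to\R$ define
\[
f_\sigma(x)=\E f(x+\sigma Z),\qquad
g_f(x)=\frac{f(x+\sigma Z)-f(x)}{\sigma}\,Z .
\]
Differentiating the Gaussian density gives, for each unit vector $\nu$,
\begin{equation}\label{eq:derivatives}
\nabla f_\sigma(x)=\E g_f(x),\qquad
\partial_\nu^2f_\sigma(x)=\sigma^{-2}\,
\E\big[(\langle Z,\nu\rangle^2-1)f(x+\sigma Z)\big].
\end{equation}
For $x\in\K$ and $z\in\R^d$ we have
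\begin{equation}\label{eq:local}
|\hat F(x+z)-F(x)|\le\alpha F(x)+\beta+6\lambda R\|z\|/\sr .
\end{equation}
Indeed, the left side is at most $\alpha F(x)+\beta+(1+\alpha)\lambda\|z\|$ if
$\|z\|\le\sr$, and it never exceeds $6\lambda R$. We fix
\[
\sigma=\frac{\eps\,\sr}{1000\,\lambda R\,d^{3/2}},\qquad
\beta'=\beta+\frac{\eps}{150\,d}.
\]
Averaging \eqref{eq:local} over $z=\sigma Z$, with $\E\|Z\|\le\sqrt d$, yields
\begin{equation}\label{eq:smoothnoise}
|\hat F_\sigma-F|\le\alpha F+\beta'\quad\text{on }\K .
\end{equation}

\section{Our Contribution}\label{sec:contribution}

\subsection{The Algorithm}

We analyze the algorithm of \cite{MV}, which we recall here.

\begin{algorithm}[H]
\caption{SGLD, with stochastic gradient $g$, parameters $\xi,\eta,D,i_{\max}$ and
start $X_0\in\K$}\label{alg:sgld}
\begin{algorithmic}[1]
\For{$i=0,\dots,i_{\max}-1$}
\State $X'\gets X_i-\eta\,g(X_i)+\sqrt{2\eta/\xi}\,P$
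\State $X_{i+1}\gets X'$ if $X'\in\K\cap B(X_i,D)$, and $X_{i+1}\gets X_i$ otherwise
\EndFor
\State \Return a point among $X_0,\dots,X_{i_{\max}}$ with the least value of $\hat F$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{Simulated annealing SGLD, with start $x_0\in\K$}\label{alg:anneal}
\begin{algorithmic}[1]
\For{$k=0,\dots,k_{\max}-1$}
\State draw $y_k$ uniformly from $B(x_k,r)\cap\K$
\State $x_{k+1}\gets$ output of Algorithm \ref{alg:sgld} with
$g,\xi_k,\eta_k,D,i_{\max}$ and $X_0=y_k$
\EndFor
\State \Return $\hat x=x_{k_{\max}}$
\end{algorithmic}
\end{algorithm}

As in \cite{MV}, the schedule may depend on the observed values $\hat F(x_k)$, and
the running time is the number of steps $k_{\max}\,i_{\max}$.

\subsection{Statement of the Main Theorem}\label{sec:theorem}

For $\delta\in(0,1)$ put
\[
N=\Big\lceil\log_2\frac{16\lambda R}{\eps\delta}\Big\rceil,\qquad
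\cc=\log\frac{8\lambda R}{\eps},\qquad
\mathsf P=\Big(\frac R{r'}\Big)^2
+d^{10}\Big(\frac{\lambda R}\eps\Big)^8\Big(\frac R\sr\Big)^4 .
\]
From now on $O(\cdot)$ hides only absolute constants. We have not optimized the
polynomial $\mathsf P$. The parameters in \cite{MV} also depend on the margin
$\sr$; Remark \ref{rem:margin} shows how to remove this dependence.

\begin{theorem}\label{thm:main}
\textbf{(Main Theorem: error and running time of Algorithm \ref{alg:anneal})}
Under the assumptions of Section \ref{sec:assumptions}, there is a choice of
parameters with
\[
k_{\max}\le N,\qquad
i_{\max}=O\big(d\,\cc\,\mathsf P\;e^{200\,d\alpha\cc+144\,d\beta/\eps}\big),
\]
such that Algorithm \ref{alg:anneal}, run with $g=g_{\hat F}$ from any $x_0\in\K$,
returns $\hat x$ with $F(\hat x)-F(x^\star)\le\eps$ with probability at least
$1-\delta$. Here $k_{\max}$ is the first $k$ with $\hat F(x_k)\le\eps/2$, capped at
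$N$. If instead $k_{\max}=N$ is fixed in advance, the same holds with $\cc$
replaced by $\cc+\log N$.
\end{theorem}

\begin{theorem}\label{thm:log}
\textbf{(One temperature, and no logarithm in the exponent)}
Under the same assumptions, let $f=\log\max\{\hat F,\eps/2\}$. With $g=g_f$,
Algorithm \ref{alg:anneal} achieves the same guarantee with parameters fixed in
advance, where $k_{\max}=1$, $\xi_0=3d$ and
\[
i_{\max}=O\big((d\,\cc+\log\tfrac1\delta)\,\mathsf P\;
e^{24\,(d\alpha+d\beta/\eps)}\big).
\]
\end{theorem}

Flattening an objective above a threshold in order to lower its barriers is a
known idea, called landscape modification in \cite{Choi,CW}. Here it turns
multiplicative noise into additive noise.

\section{Proofs}\label{sec:proofs}

\subsection{The setting of a single epoch}\label{sec:setting}

In Sections \ref{sec:setting}--\ref{sec:hitting} we study Algorithm \ref{alg:sgld}
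with $g=g_f$, for a bounded function $f$. Fix numbers
$M\ge\max\{1,\,\xi(\sup f-\inf f)\}$ and $\Lambda\ge1$, and put
\[
V=\xi f_\sigma,\qquad \pi=e^{-V},\qquad L=M/\sigma .
\]
The vector $\xi g_f(x)$ equals $Z$ times a scalar of absolute value at most $L$.
By \eqref{eq:derivatives}, applied to $f$ minus the midpoint of its range,
\begin{equation}\label{eq:V}
\|\nabla V\|\le L,\qquad \|\nabla^2V\|_{\rm op}\le M/\sigma^2\le L^2 .
\end{equation}
Choose the parameters $\eta$ and $D$, and a rate $\gamma$, by
\begin{equation}\label{eq:parameters}
s=\min\Big\{\frac{r'}{32d},\ \frac1{8L\sqrt d},\
\frac{2^{-15}}{L^2R\sqrt\Lambda}\Big\},\quad
\eta=\frac{\xi s^2}2,\quad D=4s\sqrt d,\quad
\gamma=\frac1\Lambda\Big(\frac{ds}{2^{10}R}\Big)^2 .
\end{equation}
With $\theta=LD$, these give
\begin{equation}\label{eq:gamma}
\theta\le\tfrac12,\qquad 2\theta^4\le\gamma\le1,\qquad
1/\gamma=O\big(\Lambda^2\,[(R/r')^2+(LR)^4]\big).
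\end{equation}
Let $Qu(x)=\E[u(X_1)\mid X_0=x]$. Let $\phi$ be the density of $sP$, and let
$\rho=\phi\,\mathbf 1_{B(0,D)}$. For bounded $u:\K\to\R$ and a weight $w$, define
the local and the total energy by
\[
\Gamma_u(x)=\int_\K\rho(y-x)\,(u(x)-u(y))^2\,dy,\qquad
\En_w(u)=\int_\K\Gamma_u\,w .
\]

\subsection{Bounding the effect of one step}

\begin{lemma}\label{lem:step}\textbf{(One step of SGLD)}
For every bounded $u:\K\to\R$,
\[
\langle u,u-Qu\rangle_\pi\ge\tfrac18\En_\pi(u)-\gamma\|u\|_\pi^2 .
\]
\end{lemma}

\begin{proof}
Fix $x,y\in\K$ such that $v=y-x$ has $\|v\|\le D$. Put $G=\xi g_f(x)$ and
$Y=-\frac12\langle G,v\rangle$. The proposal from $x$ is $x-\frac{s^2}2G+sP$, so its
density at $y$ is
\[
q(x,y)=\E\,\phi\big(v+\tfrac{s^2}2G\big)=\phi(v)\,\E\,e^{Y-s^2\|G\|^2/8}.
\]
As $s^2\,\E\|G\|^2\le s^2L^2d\le\theta^2$, Jensen's inequality gives
$q(x,y)\ge\phi(v)e^{\E Y-\theta^2/8}$. For an upper bound, note that
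$e^Y\le Y+2\cosh Y-1$ and
$\E\cosh Y\le\E\cosh(\frac L2\langle Z,v\rangle)\le e^{\theta^2/8}\le1+\theta^2/4$.
Hence
\[
q(x,y)\le\phi(v)\,(1+\E Y+\theta^2/2)\le\phi(v)\,e^{\E Y+\theta^2/2}.
\]
By Taylor's theorem and \eqref{eq:V}, $\E Y=-\frac12\langle\nabla V(x),v\rangle$ is
within $\theta^2/4$ of $\frac12(V(x)-V(y))$. Since $e^{3\theta^2/4}\le1+\theta^2$, we
obtain
\[
|\pi(x)q(x,y)-J(x,y)|\le\theta^2J(x,y),\qquad\text{where }
J(x,y)=\rho(y-x)\sqrt{\pi(x)\pi(y)} .
\]
Write $\Delta=u(x)-u(y)$, and integrate over $x,y\in\K$ with $\|x-y\|\le D$. The
kernel $J$ is symmetric, so $\iint J\,u(x)\Delta=\frac12\iint J\Delta^2$. Rejected
proposals contribute nothing to $u-Qu$, and therefore
\[
\langle u,u-Qu\rangle_\pi=\iint\pi(x)q(x,y)\,u(x)\Delta
\ge\iint J\big(\tfrac12\Delta^2-\theta^2|u(x)\Delta|\big)
\ge\iint J\big(\tfrac14\Delta^2-\theta^4u(x)^2\big).
\]
Finally $|V(x)-V(y)|\le\theta\le\frac12$, so $J(x,y)$ is within a factor $2$ of
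$\rho(y-x)\pi(x)$. The right side is thus at least
$\frac18\En_\pi(u)-2\theta^4\|u\|_\pi^2$, and $2\theta^4\le\gamma$.
\end{proof}

\subsection{Bounding the energy by a dilation}

The roundness of $\K$ is needed only for the next lemma.

\begin{lemma}\label{lem:overlap}\textbf{(Nearby points)}
If $x,x'\in\K$ and $\|x-x'\|\le s/10$, then
\[
(u(x)-u(x'))^2\le16\,(\Gamma_u(x)+\Gamma_u(x')).
\]
\end{lemma}

\begin{proof}
Some ball $B(p,r')\subseteq\K$ contains $x$. Let $\nu$ be a unit vector with
$p=x+\|p-x\|\nu$. Then $B(x+\frac{r'}2\nu,\frac{r'}2)\subseteq B(p,r')$, so
\begin{equation}\label{eq:ball}
x+v\in\K\quad\text{whenever}\quad\|v\|^2\le r'\langle v,\nu\rangle .
\end{equation}
Since $s\le r'/(32d)$, this applies to $v=sP$ if $\langle P,\nu\rangle\ge\frac12$
and $\|P\|\le4\sqrt d$. The first event has probability above $0.3$, and the second
fails with probability at most $\frac1{16}$ by Markov's inequality. Hence
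$\int_\K\rho(y-x)\,dy\ge0.3-\frac1{16}$. The laws of $x+sP$ and $x'+sP$ are at total
variation distance at most $\frac1{10\sqrt{2\pi}}<0.04$, and
$\int(\phi-\rho)\le\frac1{16}$. So $m(y)=\min\{\rho(y-x),\rho(y-x')\}$ satisfies
\[
\int_\K m\ge0.3-\tfrac1{16}-0.04-\tfrac1{16}>\tfrac18 .
\]
Now integrate $(u(x)-u(x'))^2\le2(u(x)-u(y))^2+2(u(x')-u(y))^2$ against $m(y)\,dy$
over $\K$.
\end{proof}

\begin{definition}
Let $h>0$. A weight $w$ is \emph{steep above $h$} if $w=\omega\circ F$, where
$\omega:[0,\infty)\to(0,\infty)$ is nonincreasing and $a\mapsto a^{3d}\omega(a)$ is
nonincreasing on $[h,\infty)$.
\end{definition}

\begin{lemma}\label{lem:dilation}\textbf{(Dilation inequality)}
If $w$ is steep above $h$, and $u$ is bounded and vanishes on $\{F\le h\}$, then
\[
\En_w(u)\ge16\,\gamma\Lambda\,\|u\|_w^2 .
\]
\end{lemma}

\begin{proof}
Let $t=s/(20R)$, so that $td\le1/640$, and let $Tx=x^\star+e^{-t}(x-x^\star)$. For
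$x\in\K$ we have $\|Tx-x\|\le s/10$, and convexity gives $Tx\in\K$ and
$F(x)\ge e^tF(Tx)$. Thus $w(x)\le w(Tx)$ always, and $w(x)\le e^{-3td}w(Tx)$ whenever
$u(Tx)\ne0$. Also $\int_\K\psi\circ T\le e^{td}\int_\K\psi$ for every $\psi\ge0$, by a
change of variables. Taking $\psi=u^2w$ gives
\[
\|u\circ T\|_w\le e^{-td}\|u\|_w,\qquad\text{and so}\qquad
\|u-u\circ T\|_w\ge(1-e^{-td})\|u\|_w\ge\tfrac{td}2\|u\|_w .
\]
Using Lemma \ref{lem:overlap} and then taking $\psi=\Gamma_uw$ gives
\[
\|u-u\circ T\|_w^2\le16\int_\K(\Gamma_u+\Gamma_u\circ T)\,w
\le16\,(1+e^{td})\,\En_w(u)\le36\,\En_w(u).
\]
Hence $\En_w(u)\ge(\frac{ds}{240R})^2\|u\|_w^2$, while
$16\gamma\Lambda=(\frac{ds}{256R})^2$.
\end{proof}

\subsection{Bounding the hitting time}\label{sec:hitting}

\begin{proposition}\label{prop:hit}\textbf{(Hitting a sub-level set)}
Let $w$ be steep above $h$. Suppose that $w\le\pi$ on $\K$, and that
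$\pi\le\Lambda w$ on a set $S\subseteq\K$. Let $X_0$ be uniform on
$A=B(x,r)\cap\K$, where $x\in\K$ and $0<r\le2R$. Then
$\tau=\inf\{i\ge0:F(X_i)\le h\}$ satisfies, for all $n\ge0$,
\[
\P(\tau>n)^2\le\Big(\frac{2R}r\Big)^d\;
\frac{e^{-\gamma n}\sup_\K\pi+2\sup_{\K\setminus S}\pi}{\inf_A\pi},
\]
where a supremum over the empty set is $0$.
\end{proposition}

\begin{proof}
The function $u_n(y)=\P(\tau>n\mid X_0=y)$ takes values in $[0,1]$ and vanishes on
$\{F\le h\}$. By Lemma \ref{lem:dilation},
\[
\En_\pi(u_n)\ge\En_w(u_n)\ge16\gamma\Lambda\|u_n\|_w^2
\ge16\gamma\big(\|u_n\|_\pi^2-\pi(\K\setminus S)\big).
\]
We have $u_{n+1}\le u_n$, and $u_{n+1}\le Qu_n$ by the Markov property. So Lemma
\ref{lem:step} gives
\[
\|u_{n+1}\|_\pi^2\le\langle u_n,Qu_n\rangle_\pi
\le(1+\gamma)\|u_n\|_\pi^2-\tfrac18\En_\pi(u_n)
\le(1-\gamma)\|u_n\|_\pi^2+2\gamma\,\pi(\K\setminus S).
\]
By induction, $\|u_n\|_\pi^2\le e^{-\gamma n}\pi(\K)+2\pi(\K\setminus S)$. By
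Cauchy--Schwarz,
\[
\P(\tau>n)^2\le\frac1{\mathrm{Vol}(A)}\int_Au_n^2
\le\frac{\|u_n\|_\pi^2}{\mathrm{Vol}(A)\,\inf_A\pi}.
\]
Finally $A\supseteq x+\frac r{2R}(\K-x)$, so
$\mathrm{Vol}(\K)\le(2R/r)^d\,\mathrm{Vol}(A)$.
\end{proof}

\subsection{Proof of the Main Result (Theorem \ref{thm:main})}\label{sec:main}

\begin{proof}
\emph{Parameters.} Take any $0<r\le\eps/(4\lambda)$ and write $\cc=\log(2R/r)$, so
that $\cc>1$. The two versions of the theorem use $r=\eps/(4\lambda)$ and
$r=\eps/(4N\lambda)$ respectively. Put
\[
\xi_k=\frac{18d}{\max\{\hat F(x_k),\eps/2\}},\qquad
M=\frac{300\,d\lambda R}\eps,\qquad
b=\frac{36\,d\beta'}\eps\le d,\qquad
\Lambda=e^{100\,d\alpha\cc+2b}.
\]
As $\xi_k\le36d/\eps$, this $M$ is admissible in every epoch by \eqref{eq:bounded}.
Define $s$, $D$, $\gamma$ and $\eta_k=\xi_ks^2/2$ by \eqref{eq:parameters}; the first
three do not depend on $k$. Let $i_{\max}=\lceil50d\cc/\gamma\rceil$. Since
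$LR=O(d^{5/2}(\lambda R/\eps)^2R/\sr)$, the stated bound on $i_{\max}$ follows from
\eqref{eq:gamma}.

\medskip\noindent
\emph{One epoch.} Condition on the run up to $x_k$, and suppose that
$H=\hat F(x_k)>\eps/2$. Then $\beta\le H/25$ and $\lambda r\le H/2$. On
$A=B(x_k,r)\cap\K$ we therefore have
\[
F\le\frac{H+\beta}{1-\alpha}+\lambda r\le1.7H,\qquad \hat F\le1.1F+\beta\le2H .
\]
In particular, $\hat F(x_{k+1})\le\hat F(y_k)\le2H$ always.

We apply Proposition \ref{prop:hit} with $f=\hat F$ and
\[
h=H/6,\qquad w=e^{-(1+\alpha)\xi_kF-b},\qquad S=\{x\in\K:\xi_kF(x)\le50d\cc\}.
\]
The weight $w$ is steep above $h$ because $\xi_kh=3d$. By \eqref{eq:smoothnoise},
$w\le\pi\le e^{-(1-\alpha)\xi_kF+b}$ on $\K$, so $\pi\le\Lambda w$ on $S$. The same
bounds give $\pi\le e^d$ on $\K$, $\pi\le e^{d-45d\cc}$ on $\K\setminus S$, and
$\pi\ge e^{-35d}$ on $A$. Hence
\[
\P(\tau>i_{\max})^2\le e^{d\cc+36d}\big(e^{-50d\cc}+2e^{-45d\cc}\big)
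\le3e^{-8}<\tfrac1{64}.
\]
So with probability at least $7/8$ the chain visits $\{F\le h\}$, and in that case
$\hat F(x_{k+1})\le1.1h+\beta\le H/4$.

\medskip\noindent
\emph{All epochs.} Let $k^\star$ be the first $k$ with $\hat F(x_k)\le\eps/2$. Put
$W_k=\hat F(x_k)$ for $k<k^\star$, and $W_k=0$ otherwise. We have just shown that
$\E W_{k+1}\le(\frac14+\frac18\cdot2)\,\E W_k=\frac12\E W_k$. By Markov's inequality
and \eqref{eq:bounded},
\[
\P(k^\star>N)\le\frac2\eps\cdot2^{-N}\cdot4\lambda R\le\frac\delta2 .
\]
If $k^\star\le N$, then $F(x_{k^\star})\le(\eps/2+\beta)/(1-\alpha)\le0.6\,\eps$. This
proves the theorem for $k_{\max}=\min\{k^\star,N\}$.

If $k_{\max}=N$ is fixed, we use a tiny step size in the epochs $k\ge k^\star$. The
expected length of a step is at most $\eta_k\E\|g\|+\sqrt{2\eta_kd/\xi_k}$, which
tends to $0$ with $\eta_k$, uniformly by \eqref{eq:bounded}. We can thus choose these
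$\eta_k$ so that the remaining steps have total length at most $\eps/(10\lambda)$
with probability at least $1-\delta/2$. The draws of $y_k$ move the point by at most
$Nr=\eps/(4\lambda)$ in all. So $F(x_N)\le(0.6+0.1+0.25)\,\eps\le\eps$ with
probability at least $1-\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:log}}

\begin{proof}
Keep $r$, $\cc$ and $M$ from Section \ref{sec:main}. Let $h=\eps/2$, $\xi=3d$ and
$\ell(a)=\log\max\{a,h\}$, so that $f=\ell\circ\hat F$. By \eqref{eq:bounded},
$\xi(\sup f-\inf f)\le3d\cc\le M$. The function $\ell$ is $(1/h)$-Lipschitz, and
multiplying its argument by a factor in $[1-\alpha,1+\alpha]$ changes it by at most
$2\alpha$. So \eqref{eq:local} gives, for $x\in\K$,
\[
|f(x+z)-\ell(F(x))|\le2\alpha+(\beta+6\lambda R\|z\|/\sr)/h .
\]
Averaging over $z=\sigma Z$ shows that $|V-3d\,\ell\circ F|\le b'$ on $\K$, where
$b'=6d(\alpha+\beta'/\eps)$. Proposition \ref{prop:hit} now applies with
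$w=e^{-b'}\max\{F,h\}^{-3d}$, $S=\K$ and $\Lambda=e^{2b'}$. It gives
$\P(\tau>n)^2\le e^{4d\cc-\gamma n}$. Take
$i_{\max}=\lceil(4d\cc+2\log\frac1\delta)/\gamma\rceil$, which has the stated size by
\eqref{eq:gamma}. With probability at least $1-\delta$ the chain visits $\{F\le h\}$,
and then $F(\hat x)\le(1.1h+2\beta)/0.9\le\eps$.
\end{proof}

We close with two remarks that apply to both theorems.

\begin{remark}\label{rem:margin}\textbf{(Removing the margin $\sr$)}
Suppose that $\beta\le\eps/75$, as in \cite{MV}. Take $p\in\K'$ and
$\mu=\eps/(1000\,d\lambda R)$. Run the algorithm from $x_0=p$ on the constraint set
$\hat\K=(1-\mu)\K+\mu p$. Then $\hat\K+B(0,\mu r')\subseteq\K$, and
$m=\min_{\hat\K}F\le\mu F(p)\le\eps/(500d)$. Our assumptions hold for $F-m$ on
$\hat\K$, with margin $\mu r'$, rounding radius $(1-\mu)r'$, additive noise
$\beta+2m$ and accuracy $0.9\,\eps$, and \eqref{eq:bounded} remains true. The
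guarantee becomes $F(\hat x)\le0.9\,\eps+m\le\eps$, and $\mathsf P$ becomes a
polynomial in $d$, $\lambda R/\eps$ and $R/r'$ alone.
\end{remark}

\begin{remark}\textbf{(Drawing $y_k$ with a membership oracle)}
The proofs allow any smaller $r$, with $\cc=\log(2R/r)$. Let $r\le r'/(4d)$, and let
$v$ be uniform on $B(0,r)$. By \eqref{eq:ball}, $x_k+v\in\K$ whenever
$\langle v,\nu\rangle\ge r/(4d)$. The variable $\langle v,\nu\rangle/r$ is symmetric
and has density at most $d/2$. So each trial of rejection sampling succeeds with
probability at least $3/8$.
\end{remark}

\end{document}
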